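\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}[1][]{\noindent{\bf Proof#1.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{Large deviations for the maximum likelihood estimator of a Gaussian process with unknown memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
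We prove a full large deviation principle for the exact maximum likelihood estimator in compact identifiable models of stationary Gaussian sequences whose spectral densities behave like a power at the origin. The Hurst index may be one of the unknown parameters. We also find the exact upper tail of the estimator of the Hurst index near the true value. There, the Bahadur-Rao factor $n^{-1/2}$ is replaced by a power of $n$ which varies with the threshold.
\end{abstract}

\noindent{\bf A.M.S. Classification:} 60F10, 60G15, 62M15, 47B35\\
{\bf Key words:} Large deviations, Maximum likelihood, Hurst index, Toeplitz matrices

\section{Introduction.}

Large deviations of likelihood estimators for Gaussian processes are well understood when the estimator is a ratio of two quadratic forms. This is so for the drift of the Ornstein-Uhlenbeck process \cite{FlP,BR}, for its fractional version with known Hurst index $H$, studied by Bercu, Coutin and Savy \cite{BCS}, and for the mixed fractional version \cite{Mar}. The ratio structure is lost as soon as $H$, or even a moving average coefficient, is unknown. The estimator then depends on a continuum of quadratic forms built from inverses of Toeplitz matrices.

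Its asymptotic normality is classical \cite{Dah,LRR}, but much less is known about its tails. A single Toeplitz form with continuous symbols is treated in \cite{BD,BGR,BBB}, with sharp estimates in \cite{BGL}, and certain pairs of forms in first order models are treated in \cite{KLL}. For long memory, there are results on the likelihood ratio \cite{SKT} and on the extreme eigenvalues of some Toeplitz products \cite{RS}. For the estimator itself, local Bahadur efficiency is known under short memory \cite{SKT,Kak}. We know of no large deviation principle for it in a general ARMA model, or in any model with unknown Hurst index. We prove one which covers ARMA and ARFIMA models, fractional Gaussian noise, and the sampled stationary fractional Ornstein-Uhlenbeck process with all its parameters unknown. We then derive sharp asymptotics for the Hurst index.

Let $m$ be the uniform probability on $\T=\R/2\pi\mathbb{Z}$. Integrals written without a measure are taken with respect to $m$. Put $w(\lambda)=\sin^2(\lambda/2)$ and let $\cF$ be the class of functions
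\[
f=w^{-d}g,\qquad d=d(f)<1/2,\qquad g \text{ even, continuous and positive on }\T.
\]
Let $T_n(f)$ be the matrix with entries $\int e^{i(j-k)\lambda}f$, $0\le j,k<n$. We observe $X^{(n)}=(X_0,\ldots,X_{n-1})^t$ with law $\mathcal N(0,T_n(f_*))$, where $f_*\in\cF$, and we write $d_*=d(f_*)$. For $x\in\R^n$, let
\[
|x|_f^2=x^tT_n(f)^{-1}x,\qquad D_n(f)=\frac1n\log\det T_n(f).
\]
By Szeg\H{o}'s theorem, $D_n(f)$ decreases to $\int\log f$. The norm $|x|_f$ decreases when $f$ increases or when the last coordinate of $x$ is dropped. For $u,v\in\R^\N$, let $u^{(n)}=(u_0,\ldots,u_{n-1})^t$ and
\[
|u|_f=\sup_n|u^{(n)}|_f,\qquad \cH_f=\{u:|u|_f<\infty\},\qquad [u,v]_n=(u_k+v_{n-1-k})_{0\le k<n}.
\]

A Large Deviation Principle (LDP) for $(Z_n)$ with rate function $I$ means that $I$ is lower semicontinuous and that, for every Borel set $A$, all limit points of $n^{-1}\log\p(Z_n\in A)$ lie between $-\inf_{A^\circ}I$ and $-\inf_{\bar A}I$. Our state spaces are compact, so all rate functions are good.

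Cumulant generating functions are of little help here, since the limits of some of those involved are infinite on a whole half-line. We describe instead all possible limits of the likelihood. A {\it profile} is a list $\omega=(\nu,u,v,\delta,a)$, where $\nu$ is an even positive Radon measure on $\T\setminus\{0\}$, $u,v\in\R^\N$, $\delta\in[-\infty,1/2[$ and $a\in[0,\infty]$. For $f=w^{-d}g\in\cF$, set
\[
Q_\omega(f)=\int\frac{d\nu}{f}+|u|_f^2+|v|_f^2+W_\omega(f),\qquad
W_\omega(f)=\begin{cases}+\infty&\text{if }d<\delta,\\ a/g(0)&\text{if }d=\delta,\\ 0&\text{if }d>\delta.\end{cases}
\]
A density $h$ is identified with the profile $(hm,0,0,-\infty,0)$. All our results rest on the following deterministic lemma.

\begin{lem}\label{main}
Let $x_n\in\R^n$, for $n$ in an infinite set, with $|x_n|_{f_*}$ bounded. There is a profile $\omega$ such that, along a subsequence,
\begin{equation}\label{deco}
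|x_n|_f^2\longrightarrow Q_\omega(f)\qquad\text{for all }f\in\cF.
\end{equation}
Moreover, if $d(f)>d_*$, then $u,v\in\cH_f$ and, for all $u',v'\in\cH_f$,
\begin{equation}\label{shift}
\bigl|x_n-[u',v']_n\bigr|_f^2\longrightarrow\int\frac{d\nu}f+|u-u'|_f^2+|v-v'|_f^2.
\end{equation}
\end{lem}

\pf See Appendix A.\fin

\noindent We write $x_n\to\omega$ when these conclusions hold.

\begin{rem}
The measure $\nu$ is the spectrum of the bulk of the sample, $u$ and $v$ are outliers at its two ends, and $W_\omega$ accounts for the energy escaping to frequency zero. The lemma is in the spirit of concentration-compactness \cite{Lio}. For eigenvectors of a product of two Toeplitz matrices with continuous symbols, localization at the two ends was shown by Bercu, Bony and Bruneau \cite{BBB}.
\end{rem}

\section{The energy.}

We begin with the quadratic part of the likelihood, the energy
\[
S_n(f)=|Y_n|_f^2,\qquad Y_n=X^{(n)}/\sqrt n.
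\]
Let $\nu'$ be the density of the absolutely continuous part of $\nu$. The {\it cost} of a profile is
\begin{equation}\label{cost}
J(\omega)=\frac12\Bigl(Q_\omega(f_*)-1-\int\log\frac{\nu'}{f_*}\Bigr)
\end{equation}
if $Q_\omega(f_*)<\infty$, and $J(\omega)=\infty$ otherwise. Since $y-1\ge\log y$, the cost is nonnegative. It vanishes exactly when $\nu=f_*m$, $u=v=0$ and $W_\omega(f_*)=0$.

\begin{theo}\label{thener}
For any $f_1,\ldots,f_k\in\cF$, the vector $(S_n(f_1),\ldots,S_n(f_k))$ satisfies an LDP in $[0,\infty]^k$ with rate function
\[
c\longmapsto\inf\bigl\{J(\omega):Q_\omega(f_i)=c_i\text{ for }1\le i\le k\bigr\}.
\]
\end{theo}

\begin{rem}
If $d(f)<d_*$, the profile $(f_*m,0,0,d(f),a)$ has zero cost for every $a$. The rate function of $S_n(f)$ therefore vanishes on the whole of $[\int f_*/f,\infty]$. This is why the value $\infty$ has to be included.
\end{rem}

\section{The maximum likelihood estimator.}

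Consider a model $f_\theta=w^{-d(\theta)}g_\theta\in\cF$, $\theta\in\Theta$, with $f_*=f_{\theta_*}$. We assume only the following.

\smallskip
\noindent{\bf (A)} $\Theta$ is a compact metric space, and $\theta\mapsto(d(\theta),g_\theta)\in\R\times C(\T)$ is continuous and one-to-one.
\smallskip

\noindent The maximum likelihood estimator $\wh\theta_n$ is any measurable minimizer of
\[
\ell_n(\theta)=S_n(f_\theta)+D_n(f_\theta).
\]
For a profile $\omega$, let $F_\omega(\theta)=Q_\omega(f_\theta)+\int\log f_\theta$, and let $F^-_\omega$ be the largest lower semicontinuous function below $F_\omega$. We say that $\omega$ {\it selects} $\theta$ if $\theta$ minimizes $F_\omega^-$ on $\Theta$.

\begin{theo}\label{thldp}
Under {\rm(A)}, $(\wh\theta_n)$ satisfies an LDP with rate function
\begin{equation}\label{rate}
I(\theta)=\inf\{J(\omega):\omega\text{ selects }\theta\},
\end{equation}
which vanishes only at $\theta_*$.
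\end{theo}

\begin{rem}
Assumption {\rm(A)} holds on compact identifiable sets of causal and invertible ARMA or ARFIMA parameters. Fractional Gaussian noise with $0<H<1$, and the stationary solution of $dZ_t=\vartheta Z_tdt+\sigma dW^H_t$ sampled at integer times, with $\vartheta<0$ and $1/2<H<1$, have the respective densities
\[
\sigma^2C_H\,w(\lambda)\sum_{k\in\mathbb Z}|\lambda+2k\pi|^{-1-2H}
\qquad\text{and}\qquad
\sigma^2C'_H\sum_{k\in\mathbb Z}\frac{|\lambda+2k\pi|^{1-2H}}{\vartheta^2+(\lambda+2k\pi)^2}.
\]
In both cases $d=H-1/2$. Only the term $k=0$ fails to be analytic at the origin, and {\rm(A)} follows on compact parameter sets by isolating that term.
\end{rem}

\begin{rem}
The outliers cannot be removed from \eqref{rate}. Take $f_\theta=|1-\theta e^{i\lambda}|^{-2}$, $\theta_*=0$, and $\theta$ interior to $\Theta\subset\,]-1,1[$. By Jensen's inequality, a profile with $u=v=0$ which selects $\theta$ costs at least $-\frac12\log(1-\theta^2)$. The profile with $\nu=m$, $u=(2\theta,1,0,\ldots)$, $v=0$ and $\delta=-\infty$ selects $\theta$ and costs at most $5/2$.
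\end{rem}

In smooth models the rate function can be computed near $\theta_*$. Put $\beta_\theta=f_*/f_\theta$ and $\psi_\theta=\nabla_\theta\log f_\theta$.

\smallskip
\noindent{\bf (S)} $\theta_*$ is interior to $\Theta\subset\R^p$ and $|d_*|<1/2$. Near $\theta_*$, we have $d(\theta)=d_*+b\cdot(\theta-\theta_*)$ for some $b\in\R^p$, possibly zero, and $\theta\mapsto\log g_\theta\in C(\T)$ is of class $C^2$. The Fisher matrix $\cI=\frac12\int\psi_{\theta_*}\psi_{\theta_*}^t$ is invertible.
\smallskip

\noindent With the convention $\log y=-\infty$ for $y\le0$, define the concave function
\[
\Lambda_\theta(t)=\frac12\int\Bigl(t\cdot\psi_\theta+\log(1-\beta_\theta\,t\cdot\psi_\theta)\Bigr),\qquad t\in\R^p.
\]

\begin{theo}\label{thloc}
Assume {\rm(A)} and {\rm(S)}, and write $\xi=\theta-\theta_*$.

\noindent a) As $\xi\to0$, $I(\theta)=\frac12\xi^t\cI\xi+O(|\xi|^3)$.

\noindent b) Let $0<\ep\le1$. If $\xi$ is small enough and $|b\cdot\xi|\ge\ep|b||\xi|$, then
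\[
I(\theta)=\max_{t\in\R^p}\Lambda_\theta(t),
\]
and the maximum is attained at a point $t_\theta=\xi+O(|\xi|^{3/2})$.
\end{theo}

Part a) says that $I(\theta)$ agrees to second order with the Kullback-Leibler rate $J(f_\theta)$. Thus $\wh\theta_n$ is locally Bahadur efficient under long memory as well.

We now turn to sharp asymptotics when the memory and the scale are both unknown. Consider a model $\sigma^2f_d$, with $f_d=w^{-d}g_d$ and $(d,\sigma)$ in a compact subset $\Theta$ of $[d_-,d_+]\times\,]0,\infty[$. Rescaling the data and redefining $\sigma$ does not affect the estimator $\wh d_n$ of $d$. We may therefore assume that $\int\log f_d=0$ for all $d$ and that $\theta_*=(d_*,1)$. Below, $\beta_c,\psi_c,\Lambda_c$ and $t_c$ refer to the one-parameter model $(f_d)$. In particular $\int\psi_c=0$. Put
\[
I_1(c)=\max_{t\in\R}\frac12\int\log(1-t\beta_c\psi_c),\qquad
\gamma_c=\int\frac{t_c\beta_c}{1-t_c\beta_c\psi_c}.
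\]

\begin{theo}\label{thsharp}
Assume that $\theta_*$ is interior to $\Theta$, that $|d_*|<1/2$, and that $d\mapsto\log g_d$ is continuous from $[d_-,d_+]$ to $C(\T)$ and, near $d_*$, of class $C^3$ with values in $C^{1+\alpha}(\T)$ for some $0<\alpha<1$. Let $c$ be close enough to $d_*$.

\noindent a) The rate function of $(\wh d_n)$ at $c$ is $I_1(c)$.

\noindent b) If $c>d_*$, there is a constant $0<K(c)<\infty$ such that
\begin{equation}\label{sharp}
\p(\wh d_n\ge c)=\frac{K(c)\exp(-nI_1(c))}{n^{1/2+c\gamma_c}}\,\bigl(1+o(1)\bigr).
\end{equation}
Moreover, $\gamma_c>0$ and $\gamma_c\sim c-d_*$ as $c\downarrow d_*$.
\end{theo}

\begin{rem}
Theorem \ref{thsharp} applies to ARFIMA$(0,d,0)$ and, with $\wh H_n=\wh d_n+1/2$, to fractional Gaussian noise for every $0<H<1$. For the drift with $H$ known, the power of $n$ is $1/2$ except at one critical threshold \cite{BCS}. Here it differs from $1/2$ for every threshold $c\neq0$ in the range of part b). We do not obtain sharp asymptotics for the lower tail or for distant thresholds, and $K(c)$ is given by a convergent series rather than in closed form.
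\end{rem}

\section{Proofs of the main results.}

Let $e_k=e^{ik\lambda}$, and identify a vector $\phi$ of length $n$ with the element $\sum\phi_ke_k$ of the span $\cP_n$ of $e_0,\ldots,e_{n-1}$. Write $\|\cdot\|_f$ and $\langle\cdot,\cdot\rangle_f$ for the norm and inner product of $L^2(f)=L^2(fm)$, and $\Pi_n$ for the orthogonal projection of $L^2(f)$ onto $\cP_n$. Functions also denote multiplication operators. For even $k$, the operator $\Pi_nk$ acts on $\cP_n$ as the matrix $T_n(f)^{-1}T_n(fk)$. We have
\begin{equation}\label{var}
|x|_f^2=\max_{\chi\in\R^n}\bigl(2\chi^tx-\|\chi\|_f^2\bigr).
\end{equation}
The maximizer $\phi=T_n(f)^{-1}x$ satisfies $x_k=\langle\phi,e_k\rangle_f$ and $\|\phi\|_f=|x|_f$. If $u\in\cH_f$, the polynomials $T_n(f)^{-1}u^{(n)}$ are projections of one another and have bounded norms. They converge in $L^2(f)$ to a function $\phi_u$ with
\[
u_k=\langle\phi_u,e_k\rangle_f,\qquad\|\phi_u\|_f=|u|_f.
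\]
Hence $\cH_f$ is separable, and $u_k\to0$ by the Riemann-Lebesgue lemma.

\subsection{Proof of Theorem \ref{thener}.}

For $h\in\cF$ and $\mu\in\R^n$, the density of $\mathcal N(\mu,T_n(h)/n)$ with respect to the law of $Y_n$ is $\exp(nL_n)$, where
\begin{equation}\label{tilt}
2L_n(x)=|x|_{f_*}^2-|x-\mu|_h^2+D_n(f_*)-D_n(h).
\end{equation}

\begin{lem}\label{select}
Let $A_n\subset\R^n$ be Borel sets with $\limsup n^{-1}\log\p(Y_n\in A_n)\ge-\kappa$, where $\kappa<\infty$. Along a subsequence, there are $x_n\in A_n$ and a profile $\omega$ such that $x_n\to\omega$ and $J(\omega)\le\kappa$.
\end{lem}

\pf Fix $d_1\in\,]d_*,1/2[$. Let $h=w^{-d_1}g$, where $g$ runs over a countable uniformly dense set of even positive continuous functions. For each such $h$, let $(u',v')$ run over a countable dense subset of $\cH_h^2$. List the functions \eqref{tilt} with $\mu=[u',v']_n$ as $L_n^2,L_n^3,\ldots$, and let $L_n^1$ correspond to $h=2f_*$ and $\mu=0$.

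Put $p_n=\p(Y_n\in A_n)$ and $\kappa_n=n^{-1}\log(2n/p_n)$. Along a subsequence, $\kappa_n$ has a limit which is at most $\kappa$. By Markov's inequality,
\[
\p\Bigl(\max_{j\le n}L_n^j(Y_n)>\kappa_n\Bigr)\le ne^{-n\kappa_n}=p_n/2.
\]
So there is $x_n\in A_n$ with $L_n^j(x_n)\le\kappa_n$ for all $j\le n$. The case $j=1$ bounds $|x_n|_{f_*}$, and Lemma \ref{main} yields $x_n\to\omega$. We pass to the limit using \eqref{shift}, and then let $(u',v')$ approach $(u,v)$. This gives
\[
Q_\omega(f_*)-\int\frac{d\nu}h-\int\log h+\int\log f_*\le2\kappa
\]
for every $h\in\cF$ with $d(h)=d_1$. For a finite measure $\rho$ on $\T$,
\[
\inf_k\Bigl(\int k\,d\rho-\int\log k\Bigr)=1+\int\log\rho',
\]
where $k$ runs over the positive continuous functions \cite[Section 2.3]{Sim}. If $\rho$ is even, convexity allows us to take $k$ even. With $\rho=w^{d_1}\nu$ and $k=1/g$, we obtain $J(\omega)\le\kappa$.\fin

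\begin{lem}\label{lower}
Let $f_1,\ldots,f_k\in\cF$, let $\omega$ be a profile, and let $O$ be a neighborhood of $(Q_\omega(f_i))_i$ in $[0,\infty]^k$. Then
\[
\liminf n^{-1}\log\p\bigl((S_n(f_i))_i\in O\bigr)\ge-J(\omega).
\]
\end{lem}

\pf We may assume that $J(\omega)<\infty$ and that $f_*$ is one of the $f_i$. Let $d_1=\min d(f_i)$.

Suppose first that $\omega=(hm,u,v,-\infty,0)$ with $h\in\cF$ and $d(h)=d_1$. Let $y_n$ have law $\mathcal N(0,T_n(h)/n)$. Then $|y_n|_{f_i}^2\to\int h/f_i$ in probability. Indeed, otherwise Lemma \ref{select}, with $h$ in place of $f_*$ and $\kappa=0$, would give a profile of zero cost whose value at $f_i$ is not $\int h/f_i$. This is impossible because $d(f_i)\ge d(h)$. Also, the coordinates of $y_n$ at a fixed distance from either end tend to zero in probability. Taking almost surely convergent subsequences and applying \eqref{pyth} of Appendix A, we get
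\[
\bigl|y_n+[u,v]_n\bigr|_{f_i}^2\longrightarrow Q_\omega(f_i)\quad\text{in probability}.
\]
When $|u|_{f_i}$ or $|v|_{f_i}$ is infinite, this follows instead by keeping only finitely many coordinates. Thus, under the law of $y_n+[u,v]_n$, the event in the lemma has probability tending to one, and the function \eqref{tilt} tends to $J(\omega)$ in probability. The bound follows by change of measure.

For general $\omega$, it is now enough to find $h_j\in\cF$ with $d(h_j)=d_1$ such that
\begin{equation}\label{approx}
\int\frac{h_j}{f_i}\to\int\frac{d\nu}{f_i}+W_\omega(f_i)\ \text{ for all }i,\qquad\liminf\int\log h_j\ge\int\log\nu'.
\end{equation}
For $0<r<1$, let $\nu_r$ be equal to $\nu$ on $\{w\ge r\}$ and to $\min(\nu',w^{-d_1})m$ on $\{w<r\}$. If $\delta>-\infty$, add two equal atoms of total mass $a_rr^{-\delta}$ at the points where $w=r$. Here $a_r>0$, $a_r\to a$ and $\log a_r=o(\log r)$ as $r\to0$. The contribution of these atoms to $\int d\nu_r/f$ tends to $W_\omega(f)$. By monotone convergence, the measures $\nu_r$ satisfy the analogue of \eqref{approx} as $r\to0$.

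Finally, $w^{d_1}\nu_r$ is a finite measure. Let $g$ be its Poisson integral on a circle of radius close to one, and let $h=w^{-d_1}g$. As $w^{-d_1}/f_i$ is continuous, $\int h/f_i$ is close to $\int d\nu_r/f_i$. Jensen's inequality gives $\int\log h\ge\int\log\nu_r'$. This proves \eqref{approx}.\fin

\pf[ of Theorem \ref{thener}] The upper and lower bounds are Lemmas \ref{select} and \ref{lower}. Suppose that $c$ is a limit of points where the rate is at most $\kappa$. By the lower bound and a diagonal argument, there are neighborhoods $O_n$ shrinking to $c$ whose probabilities are at least $e^{-n\kappa-o(n)}$. Lemma \ref{select} then provides a profile with values $c$ and cost at most $\kappa$. Hence the rate is lower semicontinuous.\fin

\subsection{Proof of Theorem \ref{thldp}.}

The family $S_n(f_\theta)$ need not be equicontinuous in $\theta$. The next lemma replaces equicontinuity.

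\begin{lem}\label{minor}
If $\gamma<F_\omega^-(\theta)$, there are a neighborhood $V$ of $\theta$, a function $f\in\cF$ and a constant $\gamma'$ such that $Q_\omega(f)+\gamma'>\gamma$ and
\[
\ell_n(\eta)\ge S_n(f)+\gamma'\qquad\text{for all }\eta\in V,\text{ all $n$ and all data}.
\]
\end{lem}

\pf Choose $\ep>0$, a neighborhood $V_0$ of $\theta$ and $\gamma'=\inf_{V_0}\int\log f_\eta$ so that
\[
Q_\omega(f_\eta)/(1+\ep)+\gamma'>\gamma\quad\text{and}\quad g_\theta<(1+\ep)g_\eta\qquad\text{for all }\eta\in V_0.
\]
If $d\le d(\theta)$ on $V_0$, let $f=(1+\ep)f_\theta$. Otherwise, let $f=(1+\ep)f_{\eta_0}$, where $\eta_0\in V_0$ and $d(\eta_0)>d(\theta)$. Since $w\le1$, in both cases $f_\eta\le f$ for $\eta$ in some neighborhood $V\subset V_0$ of $\theta$. For such $\eta$, $S_n(f_\eta)\ge S_n(f)$ and $D_n(f_\eta)\ge\gamma'$.\fin

\noindent{\it Upper bound.} Let $C\subset\Theta$ be closed, with $\limsup n^{-1}\log\p(\wh\theta_n\in C)\ge-\kappa$. Lemma \ref{select} gives data $x_n\to\omega$ with $J(\omega)\le\kappa$, for which we may assume that $\wh\theta_n\to\theta\in C$. By Lemma \ref{minor}, for every $\eta$,
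\[
F^-_\omega(\theta)\le\liminf\ell_n(\wh\theta_n)\le\lim\ell_n(\eta)=F_\omega(\eta).
\]
So $\omega$ selects $\theta$, and $\inf_CI\le\kappa$.

\smallskip
\noindent{\it Lower bound.} Let $\omega$ select $\theta$, with $J(\omega)<\infty$, and let $O$ be an open neighborhood of $\theta$. We first break possible ties. Put $h=f_\theta\min(1,w/r)^N$, with $N>d(\theta)-\min_\Theta d$. Then $J(h)<\infty$ and $F_h$ is continuous on $\Theta$. As $r\downarrow0$, $F_h$ increases to $F_{f_\theta}$, whose only minimizer is $\theta$. By compactness, we can fix $r$ so that $F_h>F_{f_\theta}(\theta)\ge F_h(\theta)$ on $\Theta\setminus O$. For $0<s<1$, let
\[
\omega_s=\bigl((1-s)\nu+s\,hm,\ \sqrt{1-s}\,u,\ \sqrt{1-s}\,v,\ \delta,\ (1-s)a\bigr).
\]
Then $J(\omega_s)\le(1-s)J(\omega)+sJ(h)$ and $F^-_{\omega_s}=(1-s)F_\omega^-+sF_h$. Consequently, there are $\eta_0\in\Theta$ and $\gamma\in\R$ with
\[
F_{\omega_s}(\eta_0)<\gamma<F^-_{\omega_s}\quad\text{on }\Theta\setminus O.
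\]
Cover $\Theta\setminus O$ by finitely many neighborhoods from Lemma \ref{minor}, with associated functions $f_1,\ldots,f_k$. If $n$ is large and $S_n$ is close enough to $Q_{\omega_s}$ at $f_{\eta_0},f_1,\ldots,f_k$, then $\ell_n(\eta_0)<\gamma<\ell_n$ on $\Theta\setminus O$, so that $\wh\theta_n\in O$. Lemma \ref{lower} gives $\liminf n^{-1}\log\p(\wh\theta_n\in O)\ge-J(\omega_s)$, and we let $s\to0$.

\smallskip
The shrinking neighborhood argument used for Theorem \ref{thener} shows that $I$ is lower semicontinuous and that the infimum in \eqref{rate} is attained when finite. If $J(\omega)=0$, then $F_\omega\ge F_{f_*}$, with equality at $\theta_*$. The function $F_{f_*}$ is lower semicontinuous by Fatou's lemma, and its only minimizer is $\theta_*$. Hence $\omega$ selects $\theta_*$ and no other point.\fin

\subsection{Proof of Theorem \ref{thloc}.}\label{secloc}

Throughout, $\theta$ is close to $\theta_*$. We write $\beta=\beta_\theta$ and $\psi=\psi_\theta$, and we work in $L^2(f_\theta)$. Since $\beta=w^{d(\theta)-d_*}g_{\theta_*}/g_\theta$, Lemma \ref{weight} of Appendix C gives
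\begin{equation}\label{conj}
\|\beta^\zeta\Pi_n\beta^{-\zeta}\|^2\le3/2\qquad\text{for all $n$ and }-1\le\zeta\le1.
\end{equation}
If $\phi=T_n(f_\theta)^{-1}x$ and $\phi_*=T_n(f_*)^{-1}x$, then
\begin{equation}\label{phi}
\phi=\Pi_n(\beta\phi_*),\qquad\|\beta^{1/2}\phi_*\|_{f_\theta}=|x|_{f_*},
\end{equation}
and so $\|\beta^{-1/2}\phi\|^2_{f_\theta}\le\frac32|x|_{f_*}^2$. For $u\in\cH_{f_\theta}$, let $\nu_u=|\phi_u|^2f_\theta^2m$. Then
\begin{equation}\label{edge}
\int\frac{d\nu_u}{f_*}\le\frac32|u|_{f_*}^2,\qquad|u|_f^2\le\int\frac{d\nu_u}f\quad\text{for }f\in\cF,\text{ with equality at }f_\theta.
\end{equation}
The first inequality follows from Fatou's lemma. The second follows from \eqref{var} and $2f_\theta|\chi\phi_u|-f|\chi|^2\le f_\theta^2|\phi_u|^2/f$.

Call $t\in\R^p$ {\it admissible} if $\beta\,t\cdot\psi\le1/2$ on $\T\setminus\{0\}$.

\begin{lem}\label{dual}
Let $t$ be admissible and $h=f_*/(1-\beta\,t\cdot\psi)$. Suppose that $J(\omega)$ and $F_\omega(\theta)$ are finite and that
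\[
\limsup_{s\downarrow0}s^{-1}\bigl(F_\omega(\theta-st)-F_\omega(\theta)\bigr)\ge0.
\]
Then $J(\omega)\ge\Lambda_\theta(t)$, and equality implies $\nu=hm$ and $u=v=0$.
\end{lem}

\pf Let $\tau=b\cdot t$. The function $t\cdot\psi+\tau\log w$ is continuous on $\T$, so admissibility forces $d(\theta)>d_*$ when $\tau>0$. As $s\downarrow0$, the quotient $s^{-1}(f_\theta/f_{\theta-st}-1)$ tends to $t\cdot\psi$. It is bounded above by a constant if $\tau\le0$, and by $C/\beta$ if $\tau>0$. Let $\rho$ be one of $\nu,\nu_u,\nu_v$. Since $\rho$ integrates both $1/f_\theta$ and $1/f_*$, Fatou's lemma shows that the upper right derivative of $\int d\rho/f_{\theta-st}$ at $s=0$ is at most $\int t\cdot\psi\,d\rho/f_\theta$.

The upper right derivative of $W_\omega(f_{\theta-st})$ is at most $W_\omega(f_*)/2$. This is clear unless $d(\theta)=\delta$. In that case $d(\theta)\le d_*$, so $\tau\le0$, and the case $\tau<0$ is clear too. If $\tau=0$, the derivative is $a\,(t\cdot\psi)(0)/g_\theta(0)$. By admissibility, this is nonpositive when $d(\theta)<d_*$, and at most $a/(2g_{\theta_*}(0))$ when $d(\theta)=d_*$.

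We add these bounds and use \eqref{edge}, together with $t\cdot\psi/f_\theta=1/f_*-1/h\le1/(2f_*)$. This yields
\[
0\le\int\frac{d\nu}{f_*}-\int\frac{d\nu}h+\frac34\bigl(|u|_{f_*}^2+|v|_{f_*}^2\bigr)+\frac12W_\omega(f_*)-\int t\cdot\psi.
\]
Substituting in \eqref{cost}, we find
\[
2J(\omega)\ge2\Lambda_\theta(t)+\Bigl(\int\frac{d\nu}h-1-\int\log\frac{\nu'}h\Bigr)+\frac14\bigl(|u|_{f_*}^2+|v|_{f_*}^2\bigr).
\]
The middle term is nonnegative and vanishes only for $\nu=hm$.\fin

\noindent{\it Step 1: lower bound on $I$.} Let $\omega$ select $\theta$, with $J(\omega)<\infty$. We claim that $\theta$ is a local minimizer of $F_{\omega'}$, with finite value, where $\omega'=\omega$ if $b=0$ and $\omega'=(\nu,u,v,\delta,0)$ if $b\ne0$.

If $b=0$, then $F_\omega$ is continuous near $\theta$ and there is nothing to prove. If $b\ne0$, then $F_{\omega'}$ is lower semicontinuous, so $F_{\omega'}(\theta)\le F^-_\omega(\theta)=\inf F_\omega$. Let $\eta$ be near $\theta$, with $F_{\omega'}(\eta)<\infty$. For small $s>0$ we have $d(\eta+sb)>\delta$ and $f_{\eta+sb}\ge(1-o(1))f_\eta$. Therefore
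\[
\inf F_\omega\le\limsup_{s\downarrow0}F_\omega(\eta+sb)\le F_{\omega'}(\eta),
\]
which proves the claim. As $J(\omega')\le J(\omega)$, Lemma \ref{dual} gives $I(\theta)\ge\Lambda_\theta(t)$ for every admissible $t$.

\smallskip
\noindent{\it Step 2: admissible points.} Put $z=-\log\beta$. Uniformly in $\lambda$, we have $\xi\cdot\psi=z+O(|\xi|^2)$. Under the condition of part b), we also have $|\xi||\psi|\le|z|/\ep+O(|\xi|)$. Suppose that $t=\xi$, or that this condition holds and $|t-\xi|\le\ep|\xi|/10$. Then, for small $\xi$,
\begin{equation}\label{adm}
\beta\,t\cdot\psi\le e^{-z}\bigl(z+|z|/10+O(|\xi|)\bigr)\le1.1/e+O(|\xi|)\le0.45.
\end{equation}
Now $|\log(1-y)+y+y^2/2|\le|y|^3$ for $y\le1/2$, and the powers of $\beta$ and $\log w$ which appear in Taylor's formula have bounded integrals for small $\xi$. Hence, for these $t$,
\[
\Lambda_\theta(t)=\tfrac12\xi^t\cI\xi-\tfrac12(t-\xi)^t\cI(t-\xi)+O(|\xi|^3).
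\]
Likewise, $J(f_\theta)=\frac12\xi^t\cI\xi+O(|\xi|^3)$. Since $f_\theta$ selects $\theta$, we have $\Lambda_\theta(\xi)\le I(\theta)\le J(f_\theta)$, and part a) follows.

\smallskip
\noindent{\it Step 3: the optimal profile.} In case b), the expansion shows that the maximum of $\Lambda_\theta$ on the ball $|t-\xi|\le\ep|\xi|/10$ is attained at an interior point $t_\theta=\xi+O(|\xi|^{3/2})$. By concavity, it is a global maximum. Let
\[
h_\theta=f_*/(1-\beta\,t_\theta\cdot\psi).
\]
The equation $\nabla\Lambda_\theta(t_\theta)=0$ reads $\int\psi\,(h_\theta/f_\theta-1)=0$. It gives $\nabla F_{h_\theta}(\theta)=0$ and $J(h_\theta)=\Lambda_\theta(t_\theta)$.

We have $h_\theta\le2f_*$, and $h_\theta\to f_*$ pointwise as $\theta\to\theta_*$. By dominated convergence, the Hessian of $F_{h_\theta}$ at $\eta$ tends to $2\cI$ as $(\eta,\theta)\to(\theta_*,\theta_*)$. It is thus positive definite on a fixed open ball around $\theta_*$. If $\theta_k\to\theta_*$ and $\eta_k\to\eta$, with $\eta$ outside this ball, Fatou's lemma gives
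\[
\liminf F_{h_{\theta_k}}(\eta_k)\ge F_{f_*}(\eta)>F_{f_*}(\theta_*)=\lim F_{h_{\theta_k}}(\theta_k).
\]
So, for small $\xi$, $\theta$ is the only minimizer of the lower semicontinuous function $F_{h_\theta}$. Thus $I(\theta)\le\Lambda_\theta(t_\theta)$, and Step 1 gives the reverse inequality.\fin

\subsection{Proof of Theorem \ref{thsharp}, first part.}

Both the one-parameter model and the two-parameter model satisfy (A) and (S). Fix $r>0$ so small that the square $B=\{|d-d_*|\le r,\ |\sigma-1|\le r\}$ is interior to $\Theta$ and that Section \ref{secloc} applies on it. For $|c-d_*|\le r$, the function $G_c(d)=\int h_c/f_d$ has its only minimum at $d=c$, and $G_c''>0$ on $[d_*-r,d_*+r]$. Moreover $J(h_c)=I_1(c)$.

By Theorem \ref{thldp}, $I$ is bounded away from zero outside the interior of $B$. We take $c$ so close to $d_*$ that profiles of cost at most $I_1(c)$ select only interior points of $B$. Note that
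\[
F_\omega(d,\sigma)=\sigma^{-2}Q_\omega(f_d)+\log\sigma^2.
\]
Any point selected by $h_c$ lies in $B$, so its first coordinate is $c$. Hence $\inf_\sigma I(c,\sigma)\le I_1(c)$. Conversely, suppose that $\omega$ selects $(c,\sigma)$ and $J(\omega)\le I_1(c)$. By Step 1 above, $c$ is a local minimizer of $d\mapsto Q_{\omega'}(f_d)$. Lemma \ref{dual} for the one-parameter model gives $J(\omega)\ge I_1(c)$. Part a) follows from the contraction principle.\fin

\subsection{Proof of Theorem \ref{thsharp}, second part.}

Let $c>d_*$, and write $t=t_c>0$, $\beta=\beta_c$, $\psi=\psi_c$ and $D_n(d)=D_n(f_d)$. On $L^2(f_c)$, put
\[
M_n(s)=\Pi_n\beta\Pi_n(\psi-s)\Pi_n.
\]
As $c\downarrow d_*$, $t$ tends to zero, while $\beta$ stays bounded and $\psi$ stays bounded below. So \eqref{adm} gives $t\|\beta\psi\|_\infty\le0.45$. Choose $s_0>0$ such that $t\|\beta(\psi-s)\|_\infty\le1/2$ for $|s|\le s_0$. For such $s$, \eqref{conj} implies
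\begin{equation}\label{normM}
\|M_n(s)\|\le\tfrac32\|\beta(\psi-s)\|_\infty\le\frac3{4t}.
\end{equation}

\begin{lem}\label{det}
a) $D_n''(d)\ge-C/n$ for $|d-d_*|\le r$.

\noindent b) The sequence $nD_n'(c)-2c\log n$ converges.

\noindent c) Uniformly for complex $|z|\le1.2\,t$ and real $|s|\le s_0$,
\[
\log\det(1-zM_n(s))-n\int\log\bigl(1-z\beta(\psi-s)\bigr)
\]
converges to a continuous function $E(z,s)$.
\end{lem}

\pf See Appendix B.\fin

\noindent{\it Step 1: convergence of derivatives.} For data $x_n$, let $q_n(d)=|x_n|_{f_d}^2$ and $R_n=\log q_n+D_n$. If $\wh\theta_n$ is interior to $\Theta$, then $R_n'(\wh d_n)=0$.

The first three derivatives of $q_n$ are linear combinations of terms
\[
\langle\Pi_nk_1\cdots\Pi_nk_j\phi,\phi\rangle_{f_d},\qquad j\le3,
\]
where $\phi=T_n(f_d)^{-1}x_n$ and each $k_i$ is a derivative of $f_d$ divided by $f_d$. We have $|k_i|\le C_\zeta w^{-\zeta}$ for every $\zeta>0$. Take $\zeta$ small, with $6\zeta\le d-d_*$. Repeated use of Lemma \ref{weight}, followed by \eqref{phi}, gives
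\[
\|\Pi_nk_1\cdots\Pi_nk_j\phi\|_{f_d}\le C\|w^{-3\zeta}\phi\|_{f_d}\le C\|w^{-3\zeta}\beta_d\phi_*\|_{f_d}\le C|x_n|_{f_*}.
\]
These bounds are locally uniform for $d$ in $]d_*,d_*+r[$. Therefore, if $x_n\to\omega$ with $J(\omega)<\infty$, then $q_n$ and its first two derivatives converge locally uniformly on this interval to $G(d)=Q_\omega(f_d)$ and its derivatives. Also $D_n\to0$, so Lemma \ref{det} a) and convexity show that $D_n'\to0$ locally uniformly.

\smallskip
\noindent{\it Step 2: reduction to one quadratic form.} Let $A_n$ be the symmetric difference of the events $\{\wh d_n\ge c\}$ and $\{R_n'(c)\le0\}$. We claim that
\begin{equation}\label{reduce}
\limsup n^{-1}\log\p(A_n)<-I_1(c).
\end{equation}
First, $I_1(e)>I_1(c)$ for $c<e\le d_*+r$. Indeed $G_e'(c)<0$, so Lemma \ref{dual} applies at $c$ to the profile $h_e$, and $h_e\ne h_c$.

If \eqref{reduce} fails, Lemma \ref{select} gives data $x_n\to\omega$ in $A_n$ with $J(\omega)\le I_1(c)$. We may assume that $\wh\theta_n\to(e,\sigma)$. This point is selected by $\omega$, so it is interior to $B$. Along a further subsequence, one of two cases occurs.

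If $\wh d_n\ge c$, then $e\ge c$ and $G'(e)=0$ by Step 1. Lemma \ref{dual} gives $J(\omega)\ge I_1(e)$. It follows that $e=c$, $\nu=h_cm$ and $u=v=0$.

If $R_n'(c)\le0$, then $G'(c)\le0$, and Lemma \ref{dual} again gives $\nu=h_cm$ and $u=v=0$. Then $G\ge G_c$, with equality for $d>d_*$. As $G_c$ is lower semicontinuous, $F_\omega^-(e,\sigma)\le F_\omega(c,\sigma)$ implies $G_c(e)\le G_c(c)$, and so $e=c$.

In both cases $\wh d_n\to c$ and $G=G_c$ near $c$. Since $(\log G_c)''(c)>0$, Step 1 and Lemma \ref{det} a) give $R_n''>0$ on a fixed neighborhood of $c$ for large $n$. As $R_n'(\wh d_n)=0$, the conditions $\wh d_n\ge c$ and $R_n'(c)\le0$ are then equivalent. This contradicts $x_n\in A_n$ and proves \eqref{reduce}.

\smallskip
\noindent{\it Step 3: change of probability.} We use the tilting method of Bahadur and Rao \cite{BaR}. Let $s_n=D_n'(c)$ and
\[
Z_n=\frac12\int(\psi-s_n)\,\bigl|T_n(f_c)^{-1}X^{(n)}\bigr|^2f_c,
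\]
where the vector is read as a polynomial. Then $\{R_n'(c)\le0\}=\{Z_n\ge0\}$ and $\E[e^{zZ_n}]=\det(1-zM_n(s_n))^{-1/2}$. Since $s_n=O(n^{-1}\log n)$, Lemma \ref{det} c) and Taylor's formula in $s$ give, uniformly for $|z|\le1.2\,t$,
\begin{equation}\label{laplace}
\log\E[e^{zZ_n}]=-n\Lambda_c(z)-\frac{ns_n}2\int\frac{z\beta}{1-z\beta\psi}-\frac12E(z,0)+o(1).
\end{equation}
By Lemma \ref{det} b), $\E[e^{tZ_n}]\sim K_0\,n^{-c\gamma_c}e^{-nI_1(c)}$ for some $0<K_0<\infty$.

Under the probability with density $e^{tZ_n}/\E[e^{tZ_n}]$, the variable $Z_n$ has the law of $\frac12\sum_{j\le n}\mu_jN_j^2$, where the $N_j$ are independent standard Gaussian variables. By \eqref{normM}, $|\mu_j|\le\mu=3/t$. We have $\Lambda_c'(t)=0$. So \eqref{laplace} and Cauchy's formula show that the mean of $Z_n$ is $O(\log n)$ and that its variance is $\frac12\sum\mu_j^2\sim n\varsigma^2$, where $\varsigma^2=-\Lambda_c''(t)>0$. By Lyapunov's theorem, $Z_n/\sqrt n$ converges in law to $\mathcal N(0,\varsigma^2)$. For some $\kappa>0$ and large $n$, the modulus of its characteristic function is
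\[
\prod_j\Bigl(1+\frac{y^2\mu_j^2}n\Bigr)^{-1/4}\le\Bigl(1+\frac{y^2\mu^2}n\Bigr)^{-\kappa n}\le\frac1{1+\kappa\mu^2y^2}.
\]
Its density $p_n$ therefore converges uniformly to the Gaussian density. Hence
\[
\p(Z_n\ge0)=\frac{\E[e^{tZ_n}]}{\sqrt n}\int_0^\infty e^{-ty}p_n\Bigl(\frac y{\sqrt n}\Bigr)dy\sim\frac{\E[e^{tZ_n}]}{t\varsigma\sqrt{2\pi n}}.
\]
Together with \eqref{reduce}, this proves \eqref{sharp} with $K(c)=K_0/(t\varsigma\sqrt{2\pi})$. Finally, $\gamma_c=t_c\int h_c/f_c$ is positive, and $\gamma_c\sim t_c\sim c-d_*$.\fin

\appendix
\section*{Appendix A: On the decomposition of the energy.}
\setcounter{section}{1}\setcounter{equation}{0}

We prove Lemma \ref{main}. Call a sequence $y_n\in\R^n$ {\it interior} if $y_{n,k}\to0$ and $y_{n,n-1-k}\to0$ for each fixed $k$.

\begin{lem}\label{interior}
Let $f\in\cF$, and let $(y_n)$ be interior with $|y_n|_f$ bounded. Put $\phi_n=T_n(f)^{-1}y_n$. For $u,v\in\cH_f$,
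\begin{equation}\label{pyth}
\bigl|y_n+[u,v]_n\bigr|_f^2=|y_n|_f^2+|u|_f^2+|v|_f^2+o(1).
\end{equation}
For $f'\in\cF$ with $d(f')\ge d(f)$,
\begin{equation}\label{bulk}
|y_n|_{f'}^2=\int\frac f{f'}\,|\phi_n|^2f+o(1).
\end{equation}
\end{lem}

\pf The sequence $(\phi_n)$ is bounded in the closed span of $(e_k)_{k\ge0}$ in $L^2(f)$, and $\langle\phi_n,e_k\rangle_f=y_{n,k}\to0$. So $\phi_n\to0$ weakly. In particular,
\[
y_n^tT_n(f)^{-1}u^{(n)}=\langle\phi_n,\phi_u\rangle_f\longrightarrow0.
\]
Only the left end of $y_n$ was used, so the same holds with $[0,v]_n$ in place of $y_n$. The matrix $T_n(f)$ commutes with the reversal of coordinates, which disposes of the third cross term. This proves \eqref{pyth}.

Since $\log f$ is integrable, $f=|q|^2$ for some $q$ in the Hardy space $H^2$ of the disc, with $q(0)\neq0$. The $k$-th coefficient of a polynomial $\phi$ is a fixed linear combination of the first $k+1$ Taylor coefficients of $q\phi$. It is therefore a continuous functional for the norm $\|\cdot\|_f$. Hence $(\phi_n)$ is interior, the right end being treated by reversal.

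Let $\beta=f/f'$, which is $w^s$ times a positive continuous function, with $s\ge0$. Completing the square in \eqref{var}, we get
\[
|y_n|^2_{f'}=\int\beta|\phi_n|^2f-\min_{\chi\in\R^n}\|\chi-\beta\phi_n\|_{f'}^2.
\]
Given $\ep>0$, there is an even real trigonometric polynomial $p$ with $|p-\beta|\le\ep\sqrt\beta$. For $s=0$, this is Weierstrass' theorem. For $s>0$, take an integer $N\ge s$ and a small $r$, and let $p=w^Np_1$, where $p_1$ is uniformly close to $\beta/\max(w,r)^N$. Then
\[
\|(p-\beta)\phi_n\|_{f'}\le\ep\|\phi_n\|_f.
\]
Moreover, $p\phi_n$ differs from a real polynomial of $\cP_n$ by at most $2\deg p$ monomials. Their coefficients tend to zero because $(\phi_n)$ is interior. So the minimum tends to zero, which proves \eqref{bulk}.\fin

\pf[ of Lemma \ref{main}] We take subsequences without further notice. As $x_{n,k}^2\le|x_n|_{f_*}^2\int f_*$, we may assume that $x_{n,k}\to u_k$ and $x_{n,n-1-k}\to v_k$ for each $k$. For every $f\in\cF$, both $|u|_f$ and $|v|_f$ are at most $\liminf|x_n|_f$. In particular $u,v\in\cH_{f_*}$, so they tend to zero and $y_n=x_n-[u,v]_n$ is interior.

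The norm $|x_n|_{w^{-d}}$ is nonincreasing in $d$. We may assume that it has a limit in $[0,\infty]$ for each rational $d<1/2$. Let $\delta\le d_*$ be the infimum of the rationals for which this limit is finite. If $\delta>-\infty$, we may assume that the limit also exists for $d=\delta$.

Let $\Delta$ be the set of $d<1/2$ for which $|x_n|_{w^{-d}}$ is bounded. It is $]\delta,1/2[$ or $[\delta,1/2[$. If $d(f)\notin\Delta$, then $|x_n|_f\to\infty$. If $d(f)\in\Delta$, then $u,v\in\cH_f$ and $|y_n|_f$ is bounded.

For $d$ in the countable set $\Delta_0=\Delta\cap(\mathbb Q\cup\{\delta\})$, we may assume that the even measures $|T_n(w^{-d})^{-1}y_n|^2w^{-d}m$ converge weakly on $\T$ to a finite measure $\rho_d$. By \eqref{bulk}, if $f=w^{-d'}g$ with $d'\ge d$, then
\[
|y_n|_f^2\longrightarrow\int w^{d'-d}g^{-1}\,d\rho_d.
\]
As $g$ is arbitrary, $\rho_{d'}=w^{d'-d}\rho_d$ for $d\le d'$ in $\Delta_0$. So the restriction $\nu$ of $w^{-d}\rho_d$ to $\T\setminus\{0\}$ does not depend on $d$. Put $a=\rho_\delta(\{0\})$ if $\delta\in\Delta$, and $a=\infty$ otherwise.

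If $d(f)>\delta$, we use some $d\in\Delta_0$ with $d<d(f)$. If $d(f)=\delta\in\Delta$, we use $d=\delta$. In both cases, $|y_n|_f^2\to\int d\nu/f+W_\omega(f)$. Now \eqref{deco} and \eqref{shift} follow from \eqref{pyth}.\fin

\section*{Appendix B: On the determinants.}
\setcounter{section}{2}\setcounter{equation}{0}

We prove Lemma \ref{det}. The ideal $\cK$ below is a weighted trace class version of the one used by B\"ottcher and Silbermann \cite{BS} for finite sections of Toeplitz operators.

We work in $L^2(f)$, where $f=f_d$ with $d$ near $d_*$, or $f=w^{-c}$. Let $U$ be the multiplication by $e^{i\lambda}$. It is unitary, and $U^n\to0$ weakly. Let $P_n$ be the projection which keeps the Fourier coefficients of indices $0,\ldots,n-1$. It is bounded uniformly in $n$ (see Appendix C), and $\Pi_nP_n=P_n$, $P_n\Pi_n=\Pi_n$.

Let $\cA$ be the algebra of operator sequences $(A_n)$ such that $A_n$, $U^{-n}A_nU^n$ and their adjoints converge strongly. It contains the multiplications by bounded functions. It contains $(\Pi_n)$, because $\Pi_n$ and $U^{-n}\Pi_nU^n$ increase with $n$. It also contains $(P_n)$, as one checks on trigonometric polynomials and, for the adjoint $f^{-1}P_nf$, on their quotients by $f$.

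Let $\cK$ be the set of sequences
\[
K_n=K+U^nK'U^{-n}+E_n,
\]
where $K,K',E_n$ are trace class and $\|E_n\|_1\to0$. It is a two-sided ideal of $\cA$, and $\tr K_n$ converges. The operators $K$ and $K'$ are the strong limits of $K_n$ and $U^{-n}K_nU^n$. It follows that $\cK$ is complete for the norm $\sup_n\|K_n\|_1$.

\begin{lem}\label{ideal}
a) If $k\in C^{1+\alpha}(\T)$, the sequence of commutators $[P_n,k]$ belongs to $\cK$, with norm at most $C\|k\|_{C^{1+\alpha}}$. It also belongs to $\cK$ if $k$ is a sum of products of such functions and of the functions $w^\ep$, $w^\ep\log w$, $0<\ep<1$.

\noindent b) If $|k|\le Cw^\ep$ with $\ep>0$, then $k(1-\Pi_n)(\log w)P_n$ belongs to $\cK$.
\end{lem}

\pf a) By Leibniz' rule, the bounded functions $k$ with $[P_n,k]\in\cK$ form an algebra. Let $K$ be the rank one projection onto the Fourier mode $-1$, which is bounded because $1/f$ is integrable. Then $[P_n,U]=U(K-U^nKU^{-n})$. So the algebra contains $U$, its inverse, and all trigonometric polynomials.

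If $p$ has degree $N$, then $[P_n,p]$ has rank at most $4N$, hence trace norm at most $CN\|p\|_\infty$. By Jackson's theorem, $k\in C^{1+\alpha}$ is a sum of polynomials of degree at most $2^j$ and size $O(2^{-j(1+\alpha)}\|k\|_{C^{1+\alpha}})$. This gives the first assertion. Next, for $s>0$,
\[
[P_n,(w+s)^{-1}]=-(w+s)^{-1}[P_n,w](w+s)^{-1}
\]
belongs to $\cK$ and has rank at most four. Thus $[P_n,w/(w+s)]$ has norm at most $C/(1+s)$ in $\cK$. It remains to use the formula
\[
w^\ep=\frac{\sin\pi\ep}\pi\int_0^\infty\frac w{w+s}\,s^{\ep-1}ds
\]
and its derivative with respect to $\ep$.

b) We have $\log w=\log(1+w)-\int_0^1(w+s)^{-1}ds$. For bounded $k_1$, $(1-\Pi_n)k_1P_n=(1-\Pi_n)[k_1,P_n]$. So the first term is covered by a), and $k(1-\Pi_n)(w+s)^{-1}P_n$ belongs to $\cK$ and has rank at most four. By Lemma \ref{weight}, for small $\zeta>0$ its operator norm is at most
\[
\|kw^{-\zeta}\|_\infty\,\|w^\zeta(1-\Pi_n)w^{-\zeta}\|\,\Bigl\|\frac{w^\zeta}{w+s}\Bigr\|_\infty\|P_n\|\le Cs^{\zeta-1}.
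\]
This is integrable on $]0,1[$.\fin

\pf[ of Lemma \ref{det}] For bounded $k$, we have $\tr(P_nk)=n\int k$, and so
\begin{equation}\label{trace}
\tr(\Pi_nk\Pi_n)-n\int k=\tr\bigl(\Pi_n[k,P_n]\bigr).
\end{equation}

a) The function $\dot\psi_d=\partial_d^2\log g_d$ is bounded in $C^{1+\alpha}$ and has zero mean. Differentiating the determinant twice, we get
\[
nD_n''(d)=\tr(\Pi_n\dot\psi_d\Pi_n)+\tr\bigl(\Pi_n\psi_d(1-\Pi_n)\psi_d\Pi_n\bigr).
\]
The last trace is nonnegative. The first is bounded, by \eqref{trace} and Lemma \ref{ideal}.

b) We have $nD_n'(c)=\tr(\Pi_n\psi\Pi_n)$ and $\psi=-\log w+k_1$, with $k_1\in C^{1+\alpha}$. By \eqref{trace}, $\tr(\Pi_nk_1\Pi_n)-n\int k_1$ converges.

To treat $\log w$, let $\Pi_n^0$ be the orthogonal projection onto $\cP_n$ in $L^2(w^{-c})$, and let $g=g_c$. The operators $B_n=(\Pi_n^0g\Pi_n^0+1-\Pi_n^0)^{-1}$ are inverses of uniformly positive operators, so they form an element of $\cA$. On $\cP_n$, we have $\Pi_n\log w=B_n\Pi_n^0\,g\log w$. Therefore
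\[
(\Pi_n-\Pi_n^0)(\log w)P_n=B_n\Pi_n^0\,(g-g(0))(1-\Pi_n^0)(\log w)P_n.
\]
As $|g-g(0)|\le Cw^{1/2}$, Lemma \ref{ideal} b) shows that the trace of this operator converges.

Finally, $-\tr(\Pi_n^0(\log w)P_n)$ is the derivative at $d=c$ of $\log\det T_n(w^{-d})$. The prediction variances of fractional noise \cite{Hos} give
\[
\det T_n(w^{-d})=4^{nd}\prod_{j=0}^{n-1}\frac{j!\,\Gamma(j+1-2d)}{\Gamma(j+1-d)^2}.
\]
For $j\ge1$, the logarithmic derivative of the $j$-th factor is $2d/j+O(j^{-2})$. So the derivative in question is $n\log4+2c\log n$ plus a convergent sequence. Since $\log4+\int k_1=\int\psi=0$, part b) follows.

c) Let $k=\beta(\psi-s)$ and $M_n=M_n(s)$. The function $\beta$ is $w^{c-d_*}$ times a function of $C^{1+\alpha}$. By Lemma \ref{ideal}, the sequence
\[
K_n=M_nP_n-P_nk=\Pi_n[k,P_n]-\Pi_n\beta(1-\Pi_n)\psi P_n
\]
belongs to $\cK$. In particular, $M_n=(K_n+P_nk)\Pi_n$ belongs to $\cA$. Telescoping gives
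\[
\tr M_n^j-n\int k^j=\tr(M_n^jP_n-P_nk^j)=\sum_{l=0}^{j-1}\tr\bigl(M_n^lK_nk^{j-1-l}\bigr).
\]
The right side is a polynomial in $s$ whose coefficients converge as $n\to\infty$. By \eqref{normM}, it is bounded by $Cj(3/(4t))^{j-1}$ for $|s|\le s_0$. We multiply by $-z^j/j$ and sum over $j\ge1$. For $|z|\le1.2\,t$, the series is dominated by a geometric series of ratio $0.9$, which proves c).\fin

\section*{Appendix C: Technical results.}
\setcounter{section}{3}\setcounter{equation}{0}

The Riesz projection $P_+$ onto the nonnegative Fourier modes is bounded on $L^2(w^{-d})$ for $|d|<1/2$, with a bound which is locally uniform in $d$ \cite{HMW}. The same is true of $P_n=P_+-U^nP_+U^{-n}$, uniformly in $n$. We transfer this bound to $\Pi_n$ by means of the identity of Kerzman and Stein \cite{KS}.

\begin{lem}\label{weight}
Let $d_1<1/2$ and $M\geq1$. There are $\zeta_0,C>0$ such that, for all $f=w^{-d}g\in\cF$ with $|d|\le d_1$ and $\max g\le M\min g$, all $n$, and all real $|\zeta|\le\zeta_0$, the norm of $w^\zeta\Pi_nw^{-\zeta}$ on $L^2(f)$ is at most $1+C|\zeta|$.
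\end{lem}

\pf On a fixed complex disc around zero, $P_n(\zeta)=w^\zeta P_nw^{-\zeta}$ is an analytic family of finite rank operators on $L^2(f)$. It is bounded uniformly in $n$ and $f$, since its norm is that of $P_n$ on $L^2(fw^{2\operatorname{Re}\zeta})$. From $\Pi_nP_n=P_n$ and $\Pi_nP_n^*=\Pi_n$, we get $\Pi_n(1+P_n-P_n^*)=P_n$. Conjugating by $w^\zeta$ for real $\zeta$, we obtain
\[
w^\zeta\Pi_nw^{-\zeta}\,\bigl(1+P_n(\zeta)-P_n(-\zeta)^*\bigr)=P_n(\zeta).
\]
As $P_n-P_n^*$ is skew-adjoint, the factor in parentheses has an inverse of norm at most one at $\zeta=0$. By Cauchy's estimates, $\|P_n(\zeta)-P_n\|\le C|\zeta|$. So this factor remains invertible for small $\zeta$, and $\|w^\zeta\Pi_nw^{-\zeta}-\Pi_n\|\le C|\zeta|$.\fin

\end{document}
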